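# The asymptotic strong chromatic index of planar graphs of girth at least six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that planar graphs of girth at least 6 and maximum degree $\Delta$ have strong chromatic index at most $(5/2+o(1))\Delta$, and that $5/2$ is optimal. The best previous bound was $3\Delta$. We also give the explicit bound $\frac{28}{11}\Delta+31$, and we determine the optimal leading coefficient for every girth $g\ge6$. The main ingredient is a sharp bound on odd cycle transversals. It implies that planar graphs of odd girth at least $2k+3$ have fractional chromatic number at most $2+1/k$.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A *strong edge colouring* partitions the edges into induced matchings, and $\chi'_s(G)$ is the least number of colours in such a colouring. Let $s_g(\Delta)$ be the maximum of $\chi'_s(G)$ over planar graphs of girth at least $g$ and maximum degree at most $\Delta$.

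### Previous results

Faudree, Gyárfás, Schelp and Tuza [10] proved that $\chi'_s\le4\Delta+4$ for planar graphs. For girth 6 the successive bounds are:

- $s_6(\Delta)\le3\Delta+6$, by Hudák, Lužar, Soták and Škrekovski [14];
- $s_6(\Delta)\le3\Delta+1$, by Bensmail, Harutyunyan, Hocquard and Valicov [2];
- $s_6(\Delta)\le3\Delta$ for $\Delta\ge7$, by Choi, Kim, Kostochka and Raspaud [5].

It is also known that $s_5(\Delta)\le4\Delta$ [2] and, for large $\Delta$, that $s_7(\Delta)\le3\Delta-1$ [16] and $s_8(\Delta)\le3\Delta-3$ [5]. If $\Delta\ge4$ and $g\ge10\Delta+46$, then $2\Delta-1$ colours suffice [4]. To our knowledge, no leading coefficient below 3 was known for any fixed girth.

Hudák et al. conjectured that $\lceil 2g(\Delta-1)/(g-1)\rceil+O(1)$ colours suffice for girth $g\ge5$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $g\ge6$ and $\Delta\ge3$, with $k=\lfloor g/2\rfloor-1$,
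$$
\Big(2+\frac1k\Big)(\Delta-3)\ \le\ s_g(\Delta)\ \le\ \Big(2+\frac1k\Big)\Delta+\frac{C\Delta}{\log\Delta}.
$$
In particular, $s_6(\Delta)=(5/2+o(1))\Delta$.

**Theorem 2.** For every $\Delta\ge 1$:

- (a) $s_5(\Delta)\le3\Delta+34$;
- (b) $s_6(\Delta)\le3\Delta+28-5\lfloor(\Delta+4)/11\rfloor<\frac{28}{11}\Delta+31$;
- (c) $s_7(\Delta)<\frac52\Delta+40$.

Part (a) is below $4\Delta$ for $\Delta\ge35$, and part (b) is below $3\Delta$ for $\Delta\ge62$. We claim no improvement for smaller degrees. By Theorem 1, part (c) is optimal up to the additive constant. Our lower bounds also show that the conjecture of Hudák et al. fails for every $g\ge5$ (Section 6).

A *$b$-fold colouring* assigns a set of $b$ colours to each vertex, with disjoint sets on adjacent vertices. Let $\chi_b(G)$ be the least number of colours in such a colouring. The *fractional chromatic number* is $\chi_f(G)=\inf_b\chi_b(G)/b$. It has two standard equivalent descriptions:

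- It is the least $r$ for which some random independent set contains each vertex with probability at least $1/r$.
- It is the least $r$ such that every weighting $w:V(G)\to\mathbb Q_{\ge0}$ admits an independent set of weight at least $w(V(G))/r$.

The *odd girth* of a graph is the length of its shortest odd cycle.

**Theorem 3.** Let $k\ge1$, and let $G$ be a planar graph of odd girth at least $2k+3$. For every $w:V(G)\to\mathbb Q_{\ge0}$ there is $X\subseteq V(G)$ such that $G-X$ is bipartite and
$$
w(X)\le\frac{w(V(G))}{2k+1}.
$$
Consequently $\chi_f(G)\le2+1/k$.

Section 5 shows that this is sharp for every $k\ge2$, even for subcubic graphs of girth at least $2k+3$.

Pirnazar and Ullman [20] gave early upper and lower bounds on $\chi_f$ for planar graphs of given girth. The bound $2+1/k$ was known for odd girth at least 9 when $k=2$ [8]. In general it was known for odd girth at least $4k+3$ [19] and for girth at least $4k+2$ [22]. These three papers prove stronger, homomorphism-type conclusions. Naserasr [18] conjectured that $\chi_k\le2k+1$ for planar graphs of girth at least $2k+2$. Theorem 3 proves the fractional relaxation of that conjecture.

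### Results used

We use the Four Colour Theorem, Grötzsch's theorem that triangle-free planar graphs are 3-colourable, and the following four results.

**(EJ)** (Edmonds and Johnson [9].) Let $R$ be a connected graph with nonnegative edge costs $c$, and let $T\subseteq V(R)$ have even size. A *$T$-join* is an edge set whose odd-degree vertices are exactly those of $T$. The minimum cost of a $T$-join equals
$$
\max\Big\{\sum_U y_U:\ y\ge0,\ \sum_{U:\,e\in\delta(U)}y_U\le c(e)\text{ for all }e\in E(R)\Big\}.
$$
Here $U$ ranges over vertex sets with $|U\cap T|$ odd, and $\delta(U)$ is the set of edges with exactly one end in $U$.

**(H)** (Hakimi [12].) If every vertex set $S$ of a multigraph spans at most $p|S|$ edges, where $p$ is an integer, then the multigraph has an orientation with all out-degrees at most $p$.

**(RS)** (Robertson and Seymour [21].) A planar graph of radius at most $m$ has treewidth at most $3m+1$.

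**(PC)** Every planar graph of odd girth at least 7 has a homomorphism to the Cayley graph of $\mathbb Z_2^6$ with generators $e_1,\dots,e_6$ and $e_1+\dots+e_6$. This is the edge-colouring theorem of Chudnovsky, Edwards, Kawarabayashi and Seymour [6], in the equivalent form given by Naserasr [17]. We use it only for Theorem 2(b) and (c).

## 2. From vertex colourings to strong edge colourings

We begin with a light-edge lemma of a standard kind (compare [13]).

**Lemma 4.** A planar graph with minimum degree at least 2 and girth at least 5 has an edge joining a vertex of degree 2 to a vertex of degree at most 5, or an edge joining two vertices of degree 3. If its girth is at least 6, it has an edge of the first kind.

*Proof.* We may assume that the graph is connected and has no edge of the first kind. Then $1/d(u)+1/d(v)\le2/3$ for every edge $uv$.

For a face $f$, let $\sigma(f)$ be the sum of $1/d(v)$ along its boundary walk, so $\sigma(f)\le|f|/3$. Euler's formula gives
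$$
\sum_f\big(1-|f|/2+\sigma(f)\big)=2.
$$
Faces of length at least 6 contribute at most 0. Hence some 5-face $f$ has $\sigma(f)>3/2$, and the girth is 5.

If $f$ had a vertex of degree 2, it would have one of degree at least 6, giving $\sigma(f)\le\frac16+2\cdot\frac23=\frac32$. So all degrees on $f$ are at least 3. If $f$ had no edge of the second kind, then $\sigma(f)\le\frac52(\frac13+\frac14)<\frac32$, a contradiction. ∎

**Proposition 5.** Let $G$ be planar with maximum degree at most $\Delta$. If $G$ has girth at least 5, then $\chi'_s(G)\le\chi_{\Delta+6}(G)+16$. If $G$ has girth at least 6, then $\chi'_s(G)\le\chi_{\Delta+4}(G)+16$.

*Proof.* We delete the edges one at a time, sorting them into a set $F$ of directed edges and a set $H$. At each step, apply the first applicable rule below. Degrees refer to the current graph.

- **(A)** If $x$ has degree 1, with neighbour $u$, delete $xu$ and put $x\to u$ in $F$.
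- **(B)** If $x$ has degree 2, with neighbours $u,v$ and $d(v)\le5$, delete $xv$ and put it in $H$. Then delete $xu$ and put $x\to u$ in $F$.
- **(C)** If both ends of an edge have degree 3, delete it and put it in $H$.

By Lemma 4 all edges are eventually deleted, and (C) is never used when the girth is at least 6. The tail of an edge of $F$ becomes isolated when that edge is deleted. So each vertex is the tail of at most one edge of $F$.

*Colouring $H$.* When an edge of $H$ is deleted, its ends have degrees $a,b\ge2$ with $a+b\le7$. In particular, the last edge deleted at any vertex belongs to $F$. Thus an edge of $H$ meets at most $(a-2)+(b-2)\le3$ edges of $H$ that are deleted later. Greedy colouring in reverse order splits $H$ into four matchings.

As in [10], contract one such matching in $G$ and 4-colour the resulting planar graph. This splits the matching into four induced matchings of $G$. Hence 16 colours suffice for $H$.

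*Colouring $F$.* Put $c=4$ if the girth is at least 6, and $c=6$ otherwise. Take a $(\Delta+c)$-fold colouring $P$ of $G$ with $\chi_{\Delta+c}(G)$ new colours. We colour $F$ in reverse order of deletion, giving each edge a colour from the set of its head.

Consider $e=(x\to u)$, and let $G'$ be the graph just after $e$ was deleted. All edges of $F$ coloured so far lie in $G'$, and $x$ is isolated in $G'$. An edge that conflicts with $e$ has an end in $N_G(u)\cup N_G(x)$. An edge with head in $N_G(u)$ has its colour outside $P(u)$, so we may ignore it. Every other coloured edge of $F$ that conflicts with $e$ is of one of two types:

1. Its tail lies in $N_G(u)\setminus\{x\}$.
2. It has an end $z\in N_G(x)\setminus\{u\}$.

There are at most $\Delta-1$ edges of type 1.

For type 2, consider how $xz$ was deleted. If $xz\in F$, its tail is $z$, so $z$ is isolated in $G'$. The same holds if $xz$ was put in $H$ by rule (B) with $z$ in the role of the vertex being eliminated. Two cases remain:

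- The edge $xz$ was put in $H$ by the application of (B) that deleted $e$. Then $d_{G'}(z)\le4$.
- The edge $xz$ was deleted by (C). Then $d_{G'}(z)\le2$.

Each case occurs for at most one $z$; in the second, this is because the degree of $x$ drops from 3 to 2 only once. So there are at most $c$ edges of type 2.

At most $\Delta-1+c$ colours of $P(u)$ are therefore forbidden, and $e$ can be coloured. ∎

## 3. Odd cycle transversals

In this section we prove Theorem 3. Following Fiorini, Hardy, Reed and Vetta [11], we obtain a transversal from a $T$-join in the vertex–face incidence graph. We then represent a dual solution by disjoint closed curves, and bound the number of curves by an inequality on tree diameters.

### 3.1 An identity for trees

For a tree $S$, a node $x$ and an integer $s\ge1$, let $b_S(x,s)$ be the number of edges at $x$ that begin a path of length at least $s$ from $x$. Write $a^+=\max(a,0)$.

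**Lemma 6.** Every tree $S$ satisfies
$$
|E(S)|-\operatorname{diam}S=\sum_{x\in V(S)}\sum_{s\ge1}\big(b_S(x,s)-2\big)^+.
$$

*Proof.* The *depth* of an edge at $x$ is the greatest length of a path from $x$ beginning with that edge. If the depths at $x$ are $h_1\ge h_2\ge\cdots$, the inner sum equals $h_3+h_4+\cdots$.

Fix a longest path $P$, and direct all other edges away from $P$. At an internal node of $P$, the two edges of $P$ have the two largest depths. At a node outside $P$, the edge towards $P$ has the largest depth. Both facts follow from the maximality of $P$.

At each non-leaf node outside $P$, mark one outgoing edge of largest depth. Then, at every node, $h_3+h_4+\cdots$ is the total depth of the unmarked outgoing edges.

Extend each unmarked directed edge along marked edges until a leaf is reached. The length of the resulting path is the depth of its first edge, and these paths partition $E(S)\setminus E(P)$. ∎

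### 3.2 Curve systems

Let $G$ be drawn on the sphere. Thicken its vertices to small disjoint closed discs $D_v$, and its edges to thin disjoint bands joining the discs.

A *curve system* is a finite family $\Gamma$ of pairwise disjoint simple closed curves in the thickened graph, with the following properties. Each curve consists alternately of *strands*, which run the length of a band, and *chords*, which cross a disc. Each curve has at least one strand, and at most one in any band.

Thus each curve $\gamma$ follows a closed trail of $G$. Let $|\gamma|$ be its number of strands, and call $\gamma$ *odd* if $|\gamma|$ is odd.

The curves cut the sphere into *regions*. Let $Y$ be the tree whose nodes are the regions and whose edges are the curves, each curve joining the regions on its two sides. Similarly, the chords in $D_v$ cut it into *cells*. Let $Y_v$ be the tree whose nodes are these cells and whose edges are these chords.

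Sending each cell to the region containing it, and each chord to its curve, gives a homomorphism $Y_v\to Y$. Define
$$
\Phi(\Gamma)=\sum_{v\in V(G)}\operatorname{diam}Y_v.
$$

**Lemma 7.** If each curve of $\Gamma$ has at most one chord in each disc, then
$$
\Phi(\Gamma)\ge\sum_{\gamma\in\Gamma}(|\gamma|-2).
$$

*Proof.* Each map $Y_v\to Y$ is injective on edges, so we may regard $Y_v$ as a subtree of $Y$. We claim that, for every region $x$ and every $s\ge1$,
$$
\sum_{v:\,x\in V(Y_v)}\big(b_{Y_v}(x,s)-2\big)^+\le2\big(b_Y(x,s)-2\big)^+. \tag{1}
$$

Let $B$ be the set of curves counted by $b_Y(x,s)$. Let $W$ be the set of vertices $v$ with $x\in V(Y_v)$ and $b_{Y_v}(x,s)\ge3$. We may assume that $W\ne\emptyset$. Form a simple bipartite graph on $W\cup B$ by joining each $v\in W$ to the curves counted by $b_{Y_v}(x,s)$. These curves belong to $B$ because $Y_v\subseteq Y$.

This bipartite graph is planar. Indeed, each $\gamma\in B$ bounds a disc on the side away from $x$, and these discs are pairwise disjoint. Place the node $\gamma$ in its disc, place $v$ in the cell of $D_v$ contained in $x$, and draw each edge across the corresponding chord.

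Euler's bound for bipartite planar graphs now gives
$$
\sum_{v\in W}b_{Y_v}(x,s)\le2(|W|+|B|)-4,
$$
which proves (1).

Sum (1) over $x$ and $s$, and apply Lemma 6 to both sides:
$$
\sum_v\big(|E(Y_v)|-\operatorname{diam}Y_v\big)\le2\big(|E(Y)|-\operatorname{diam}Y\big)\le2|\Gamma|.
$$
Since $\sum_v|E(Y_v)|=\sum_\gamma|\gamma|$, the lemma follows. ∎

**Lemma 8.** Suppose that $G$ has odd girth at least $h\ge5$. If a curve system $\Gamma$ consists of $N$ odd curves, then $\Phi(\Gamma)\ge(h-2)N$.

*Proof.* We modify the system until Lemma 7 applies.

Suppose that some curve has two chords in $D_v$. Then $Y_v\to Y$ is not injective. A locally injective homomorphism between trees is injective, so some cell of $D_v$ has two boundary chords belonging to the same curve $\gamma$.

Join these two chords by an arc $\eta$ through the cell. The arc cuts one of the two discs bounded by $\gamma$ into two parts. Remove a thin neighbourhood of $\eta$ from that disc, and replace $\gamma$ by the boundaries of the two remaining discs. The interior of $\eta$ meets no curve, so the result is again a curve system.

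This operation has three properties.

- The strands of $\gamma$ are divided between two new curves, each of which has at least one strand.
- If $\gamma$ was odd, one of the new curves is odd.
- The value of $\Phi$ increases by at most 2.

To check the last property, note that only $Y_v$ changes, and that two chords are replaced by two others. Contracting the two old edges in the old tree gives the same tree as contracting the two new edges in the new tree, namely the tree of the unchanged chords. Contracting two edges reduces the diameter by between 0 and 2.

The total number of strands is fixed, so the process stops, say after $m$ operations. The final system $\Gamma'$ has $N+m$ curves, each following a cycle of $G$. At least $N$ of these cycles are odd and so have length at least $h$. All have length at least 4, since $G$ is simple and triangle-free. By Lemma 7,
$$
\Phi(\Gamma)+2m\ \ge\ \Phi(\Gamma')\ \ge\ (h-2)N+2m.\qquad∎
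$$

### 3.3 Proof of Theorem 3

Put $h=2k+3$. We may assume that $G$ has at least three vertices and is 2-connected. To arrange the latter, extend $G$ to a triangulation and replace each added edge by a path of length $h$ whose internal vertices have weight 0. This creates no odd cycle shorter than $h$.

Fix a drawing of $G$ on the sphere, and write $V=V(G)$. Let $R$ be the bipartite incidence graph between the vertices and the faces of $G$. Give each edge $vf$ of $R$ the cost $w(v)$. Let $T$ be the set of faces of odd length; its size is even. Let $J$ be a $T$-join in $R$ of minimum cost $\tau$, and let $X$ be the set of vertices of $G$ incident with an edge of $J$.

**Step 1: $G-X$ is bipartite and $2w(X)\le\tau$.**

An odd cycle of $G$ has an odd number of odd faces on each side. Every component of $J$ contains an even number of nodes of $T$. Hence some component contains faces on both sides of the cycle, and therefore contains a vertex of the cycle. So $X$ meets every odd cycle.

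Each $v\in X$ has positive even degree in $J$, which gives $\tau\ge2w(X)$.

**Step 2: a laminar dual solution.**

We use the standard uncrossing argument. Among the optimal solutions in (EJ), choose a rational $y$ minimising $\sum_U y_U\,|U|\,|V(R)\setminus U|$.

Suppose that two sets $U,W$ in its support cross, meaning that all four parts of their Venn diagram are nonempty. After complementing $W$ if necessary, both $U\cap W$ and $U\cup W$ meet $T$ in an odd number of nodes. Move a small weight from each of $U,W$ to each of $U\cap W,U\cup W$. This preserves feasibility and optimality and strictly decreases the chosen sum, a contradiction.

Now complement sets so that all avoid one fixed node. The support becomes *laminar*: any two of its members are nested or disjoint.

Let $M$ be a common denominator of the $y_U$, and list each $U$ exactly $My_U$ times. We obtain a laminar list $U_1,\dots,U_N$ with $N=M\tau$. Each $|U_i\cap T|$ is odd, and each edge $vf$ of $R$ lies in at most $Mw(v)$ of the cuts $\delta(U_i)$.

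**Step 3: a system of $N$ odd curves.**

We may assume that $D_v$ is centred at $v$ and meets the drawing of $G$ in radii. Let $K_v$ be a smaller concentric disc. For each face $f$, let $K_f$ be the closure of $f\setminus\bigcup_vK_v$. These sets tile the sphere, and at most three tiles meet at any point.

Consequently, the boundary of $K(U_i)=\bigcup_{x\in U_i}K_x$ is a disjoint union of simple closed curves. It consists of:

- the arcs $K_v\cap K_f$ with $vf\in\delta(U_i)$;
- the edges of $G$, shortened at both ends, that have exactly one incident face in $U_i$.

Modulo 2, the number of these edges equals the sum of the lengths of the faces in $U_i$, which is odd. So we can choose a boundary curve $\gamma_i$ of $K(U_i)$ that contains an odd number of edges.

Shrink each $K(U_i)$ slightly into its interior, moving $\gamma_i$ with it. Use distinct amounts, and shrink smaller sets more. By laminarity, any two shrunken sets are disjoint, or one lies in the interior of the other. The curves $\gamma_1,\dots,\gamma_N$ are therefore pairwise disjoint. For sufficiently small shrinking they form a curve system $\Gamma$ of $N$ odd curves.

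**Step 4: the diameters.**

Fix $v$. For each face $f$ at $v$, draw the radius of $D_v$ through the midpoint of $K_v\cap K_f$. It crosses $\gamma_i$ only if $vf\in\delta(U_i)$, and then at most once. So it crosses at most $Mw(v)$ chords.

Every chord in $D_v$ runs alongside at least one arc $K_v\cap K_f$, and so is crossed by one of these radii. Hence every node of $Y_v$ is within distance $Mw(v)$ of the cell containing $v$. It follows that $\operatorname{diam}Y_v\le2Mw(v)$.

By Lemma 8,
$$
(h-2)M\tau\le\Phi(\Gamma)\le2Mw(V).
$$
Together with Step 1, this gives $w(X)\le\tau/2\le w(V)/(2k+1)$.

The heavier side of a bipartition of $G-X$ is an independent set of weight at least $\frac{k}{2k+1}w(V)$. Since $w$ was arbitrary, $\chi_f(G)\le2+1/k$. ∎

## 4. Rounding fractional colourings

To apply Proposition 5, we need $\chi_b(G)/b$ to approach $\chi_f(G)$ at a rate that does not depend on $G$.

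**Lemma 9.** If a planar graph $G$ has a tree decomposition with bags of size at most $t$, then
$$
\chi_b(G)\le\lceil\chi_f(G)\,b\rceil+2^{5t}.
$$

*Proof.* Put $r=\chi_f(G)$ and $N=\lceil rb\rceil$. Let $I$ be a random independent set containing each vertex with probability at least $1/r$.

We use a second random independent set to absorb rounding errors. By (H), orient $G$ with out-degrees at most 3. Choose $Z\subseteq V(G)$ uniformly at random, and let $I'$ consist of the vertices of $Z$ with no out-neighbour in $Z$.

Let $|B|\le t$. The set $I'\cap B$ is determined by the restriction of $Z$ to $B$ and its out-neighbours, which together number at most $4t$. So all probabilities concerning $I'\cap B$ are multiples of $2^{-4t}$. If $A\subseteq B$ is independent and this restriction equals $A$, then $I'\cap B=A$. Hence $\Pr(I'\cap B=A)\ge2^{-4t}$.

For $|S|\le t$, define the integer
$$
\mu(S)=\big\lceil N\Pr(S\subseteq I)\big\rceil+2^{5t}\Pr(S\subseteq I').
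$$
Then $\mu(\emptyset)=N+2^{5t}$ and $\mu(\{v\})\ge b$. Also $\mu(S)=0$ whenever $S$ is not independent.

For a bag $B$ and $A\subseteq B$, put
$$
n_B(A)=\sum_{A\subseteq S\subseteq B}(-1)^{|S\setminus A|}\mu(S).
$$
If $A$ is not independent, then $n_B(A)=0$. Otherwise, inclusion–exclusion gives
$$
n_B(A)\ge N\Pr(I\cap B=A)-2^t+2^{5t}\Pr(I'\cap B=A)\ge0.
$$
By Möbius inversion, $\sum_{S\subseteq A\subseteq B}n_B(A)=\mu(S)$ for every $S\subseteq B$.

We can therefore assign subsets of $\{1,\dots,\mu(\emptyset)\}$ to the vertices of $B$ so that, for each $A$, exactly $n_B(A)$ colours appear on precisely the vertices of $A$. The vertices of any $S\subseteq B$ then have exactly $\mu(S)$ colours in common. In particular, each vertex gets at least $b$ colours, and adjacent vertices get disjoint sets.

For adjacent bags $B,B'$, the two assignments have the same intersection sizes on $B\cap B'$. By inclusion–exclusion, they agree there up to a permutation of the colours. Root the decomposition and permute the colours in each bag to agree with its parent. This gives a consistent assignment on all of $G$. Discard surplus colours at each vertex to obtain a $b$-fold colouring. ∎

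**Proposition 10.** There is an absolute constant $C_0$ such that every planar graph $G$ and every $b\ge2$ satisfy
$$
\chi_b(G)\le\chi_f(G)\,b+\frac{C_0\,b}{\log b}.
$$

*Proof.* We use Baker's layering method [1]. Assume that $G$ is connected, and partition its vertices into layers by distance from a fixed vertex. Let $\ell\ge2$. For each residue $j$ modulo $\ell$, obtain $G_j$ by deleting the layers whose indices are congruent to $j$.

Each component of $G_j$ lies within $\ell-1$ consecutive layers. Contracting all earlier layers to one vertex and deleting all later layers shows that the component is a subgraph of a planar graph of radius at most $\ell-1$. By (RS), $G_j$ has a tree decomposition with bags of size at most $3\ell$.

Use Lemma 9 to give each $G_j$ a $\lceil b/(\ell-1)\rceil$-fold colouring, with disjoint palettes for different $j$. Every vertex belongs to $\ell-1$ of these graphs, so it receives at least $b$ colours. With $r=\chi_f(G)\le4$, we get
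$$
\chi_b(G)\le\ell\Big(r\Big\lceil\frac b{\ell-1}\Big\rceil+1+2^{15\ell}\Big)
\le rb+\frac{4b}{\ell-1}+\ell\,(5+2^{15\ell}).
$$

For $b\ge2^{60}$, take $\ell=\lfloor(\log_2b)/30\rfloor$. Then $2^{15\ell}\le\sqrt b$, and the error is $O(b/\log b)$. For smaller $b$, use $\chi_b(G)\le4b$ and enlarge $C_0$. ∎

## 5. The lower bound

**Proposition 11.** For every $k\ge2$ there are planar graphs $H_n$ of maximum degree at most 3 and girth at least $2k+3$ such that $\liminf_n\chi_f(H_n)\ge2+1/k$.

*Proof.* Put $h=2k+3\ge7$. Choose $t\in\{1,3\}$ and an odd integer $\beta\ge1$ with
$$
h=2\beta+t+4.
$$
Take two disjoint paths $P=p_3p_4\dots p_{3n+2}$ and $Q=q_{t+1}q_{t+2}\dots q_{(t+1)n+t}$. For $1\le i\le n$, put
$$
a_i=p_{3i},\qquad b_i=p_{3i+2},\qquad c_i=q_{(t+1)i},\qquad d_i=q_{(t+1)i+t}.
$$
Form $H_n$ by adding the following disjoint paths of length $\beta$, called *rungs*:

- $A_i$ from $a_i$ to $d_i$, for $1\le i\le n$;
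- $B_i$ from $b_i$ to $c_{i-1}$, for $2\le i\le n$.

All rung ends are distinct, so the maximum degree is at most 3.

*Planarity.* Draw $P$ and $Q$ along two parallel lines of a cylinder, dividing it into two strips. Draw the $A_i$ in one strip and the $B_i$ in the other. Each family meets $P$ and $Q$ in the same order, so no crossings are needed.

*Girth.* Every cycle uses a positive even number of rungs. A cycle whose only rungs are $A_i,A_j$, or $B_i,B_j$, has length $2\beta+(t+4)|i-j|\ge h$.

A cycle whose only rungs are $A_i,B_{i+m}$ has length
$$
2\beta+|3m+2|+|(t+1)(m-1)-t|.
$$
The last two terms sum to at least $2t+3$ if $m\le0$, to $t+5$ if $m=1$, and to at least 9 if $m\ge2$. In each case the sum is at least $t+4$, as required.

A cycle with at least four rungs has length at least $4\beta+4$. This is at least $h$ unless $(\beta,t)=(1,3)$, in which case $h=9$. A shorter cycle would then consist of four rungs joined by single edges. The available single edges are $b_ia_{i+1}$ and $d_ic_{i+1}$. They link the rungs in sequences $A_i,B_{i+2},A_{i+3},\dots$, which never close up. So the girth is at least $h$.

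*Independence number.* We start from a chain of pentagons of the kind used by Jones [15]. Let $J_n$ have vertices $z_i,c_i,d_i$ for $1\le i\le n$, and edges
$$
z_iz_{i+1},\quad c_id_i,\quad d_ic_{i+1},\quad z_id_i,\quad z_ic_{i-1}
$$
whenever the indices are in range.

An independent set contains two vertices of the triple $\{z_i,c_i,d_i\}$ only if they are $z_i$ and $c_i$. If $i>1$, it then contains no vertex of the preceding triple. Hence $\alpha(J_n)\le n+1$.

Consider the following two operations:

1. Replace a vertex $z$ by a path $apb$, distributing the edges at $z$ between $a$ and $b$.
2. Subdivide an edge twice.

Each adds two vertices and increases $\alpha$ by at most 1. For the first, take an independent set of the new graph. If it contains both $a$ and $b$, replace them by $z$. Otherwise it contains at most one of $a,p,b$, which we discard. The second operation is a special case of the first.

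We obtain $H_n$ from $J_n$ by replacing each $z_i$ with $a_ip_{3i+1}b_i$ and then performing double subdivisions. The total number of operations is
$$
L=n+\frac{n(t-1)}2+\frac{(2n-1)(\beta-1)}2=(k-1)n-\frac{\beta-1}2.
$$
Therefore
$$
\chi_f(H_n)\ge\frac{|V(H_n)|}{\alpha(H_n)}\ge\frac{3n+2L}{n+1+L}\longrightarrow\frac{2k+1}k.\qquad∎
$$

## 6. Proofs of Theorems 1 and 2

We use the pendant-edge construction of [14] and [3]. Let $H$ be planar, with girth at least $g$ and maximum degree at most $d\le\Delta$. Attach $\Delta-d$ leaves to each vertex. In any strong edge colouring of the resulting graph, the colours of the pendant edges form a $(\Delta-d)$-fold colouring of $H$. Hence
$$
s_g(\Delta)\ge\chi_f(H)(\Delta-d). \tag{2}
$$

**Proof of Theorem 1.** Here $k\ge2$ and $g\in\{2k+2,2k+3\}$. The lower bound follows by applying (2) to the graphs of Proposition 11 and letting $n\to\infty$.

Now let $G$ be planar, with girth at least $g$ and maximum degree at most $\Delta$. Its odd girth is at least $2k+3$, so $\chi_f(G)\le2+1/k$ by Theorem 3. Propositions 5 and 10 give
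$$
\chi'_s(G)\le\chi_{\Delta+4}(G)+16\le\Big(2+\frac1k\Big)\Delta+O\Big(\frac\Delta{\log\Delta}\Big),
$$
with an absolute implied constant. ∎

**Proof of Theorem 2.** Let $G$ be planar, with girth at least 5 and maximum degree at most $\Delta$. Grötzsch's theorem gives $\chi_b(G)\le3b$. Proposition 5 then gives $\chi'_s(G)\le3(\Delta+6)+16$, which is (a).

Suppose that the girth is at least 6. Use (PC) to label each edge by one of the seven generators, and let $E_1,\dots,E_7$ be the label classes. The labels around a cycle sum to zero, so all seven occur on it with the same parity. Thus every odd cycle meets every $E_i$, and each $G-E_i$ is bipartite.

Take $(p,q)=(3,2)$ for part (b), and $(p,q)=(7,5)$ for part (c). By Euler's formula, every vertex set $S$ spans at most $\frac pq|S|$ edges. Replace each edge by $q$ parallel copies and apply (H). This gives $q$ orientations of $G$ in which the out-degrees of each vertex sum to at most $p$.

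For each orientation and each $i$, delete the tails of the edges in $E_i$, and colour the remaining bipartite graph with two new colours. A vertex is deleted in at most $p$ of these $7q$ rounds. Hence $\chi_{7q-p}(G)\le14q$. That is, $\chi_{11}(G)\le28$ for girth at least 6, and $\chi_{28}(G)\le70$ for girth at least 7.

Since $\chi_{b+b'}\le\chi_b+\chi_{b'}$ and $\chi_1(G)\le3$, we obtain respectively
$$
\chi_b(G)\le3b-5\lfloor b/11\rfloor
\qquad\text{and}\qquad
\chi_b(G)\le3b-14\lfloor b/28\rfloor\le\tfrac52b+\tfrac{27}2.
$$
Proposition 5, with $b=\Delta+4$, gives (b) and (c). ∎

### The conjecture of Hudák, Lužar, Soták and Škrekovski

The conjectured leading coefficient for girth $g$ is $2+2/(g-1)$. For $g\ge6$, Theorem 1 shows that the true coefficient is $2+1/k\ge2+2/(g-2)$. Adding a disjoint $g$-cycle makes the girth of our examples exactly $g$.

For $g=5$, let $H$ be the wheel with five spokes, each subdivided once. Give the hub weight 3 and every other vertex weight 1. The total weight is 13, and every independent set has weight at most 5. By (2), $s_5(\Delta)\ge\frac{13}5(\Delta-5)$, and $13/5>5/2$. So the conjecture fails for every $g\ge5$.

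We have not determined the optimal coefficient for girth 5. By (2) and Propositions 5 and 10, the ratio $s_5(\Delta)/\Delta$ converges to the supremum of $\chi_f$ over planar graphs of girth at least 5. Lowering the coefficient 3 in Theorem 2(a) is therefore equivalent to the conjecture of Dvořák and Mnich [7] that this supremum is less than 3.
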